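# Onset and Fluctuations of Large-Scale Synchrony in Weakly Interacting Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two directed sandpiles that exchange sand with probability $\rho$ per toppling. We prove that large avalanches divide equally between the two, and that this synchrony sets in at length $1/\rho$ and size $\rho^{-3/2}$. At fixed coupling, the difference between the two toppling numbers in a large avalanche of size $N$ is asymptotically Gaussian with variance $(1-\rho)N/\rho$, and the two toppling patterns agree site by site to leading order.

## I. Introduction

A weak link between two critical systems can leave small events almost untouched and yet govern the large ones. Friedman and Landsberg [1] found a clear example by coupling two copies of the Dhar–Ramaswamy sandpile [2]. In their simulations a small avalanche stays on one sandpile, while a large one produces nearly equal numbers of topplings on both. They called this *large-scale synchrony* and explained it by a Monte Carlo renormalization scheme. They also proved that the *mean* responses of the two sandpiles agree far from the source, which does not show that individual avalanches are balanced. They closed by asking how the scale at which synchrony appears depends on the coupling.

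Later studies have treated coupled sandpiles on networks, by simulation and branching approximations [3,4], and with other coupling rules [5]. For critical multitype branching processes, the proportions of the types in a large family are well understood [6]. That theory does not apply here, since different parts of an avalanche keep meeting at the same sites. We know of no earlier proof of synchrony, and no earlier determination of its fluctuations.

A bookkeeping argument suggests what to expect. If the sandpiles topple $N_A$ and $N_B$ times, the net flow of sand between them is about $2\rho(N_A-N_B)$. Neither can store much sand, so this flow must be offset by noise. One source of noise is the random choice of which topplings cross, and another is the sand picked up or left behind by the avalanche. The difficulty is that large avalanches are rare events produced by this same noise. Conditioning on a large size could therefore bias it.

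This paper turns that argument into a proof. Section II describes the model and states the results. Section III uses martingales to locate the onset of synchrony, uniformly in the coupling. Section IV shows that the conditioning does not bias the crossing noise in the limit, and derives the Gaussian law.

## II. Basic Model and Phenomenology

We use the two-sheet model of [1]. Sheets A and B are square lattices with an integer height at each site, and a site topples when its height exceeds 4. With probability $1-\rho$ it loses two grains, one to each of its right and upper neighbors. With probability $\rho$ it makes a *cross toppling*: it loses four grains, one to each of those neighbors on both sheets. We take $0<\rho<1$ and put
$$\kappa=\frac{\rho}{1+\rho},\qquad \lambda=1-2\kappa .$$
Sites are labeled $(t,x,s)$, where the *layer* $t$ is the taxicab distance downstream of the origin and $s$ is the sheet. Sand moves from $(t,x)$ to $(t+1,x)$ and $(t+1,x+1)$.

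If a site is fed one grain at a time, its height follows the Markov chain $1\to2\to3\to4$, followed by $4\to3$ or, in a cross toppling, $4\to1$. The stationary law is $\frac12(\kappa,\kappa,1-\kappa,1-\kappa)$. Following the stack construction of [7,8], give each site an independent stationary trajectory of this chain, and advance it one step per grain received.

The number of steps a site takes depends only on the added sand and the trajectories in earlier layers. By induction on the layers, the unused parts of the trajectories are again independent and stationary after any addition of sand. The product law is therefore a steady state. On a finite lattice it is the only one, because any configuration can be filled to height 4 without a toppling. We work in this state on the infinite lattice.

Add one grain at the origin of Sheet A. Let $u_t(x,s)$ be the number of topplings at a site, let $N_A,N_B$ be the totals on the sheets, and let $\ell$ be the last layer to receive sand. As in [1], set
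$$N=N_A+N_B,\qquad f=\frac{N_A-N_B}{N}.$$
Thus $f=1$ for an avalanche that topples only Sheet A, and $f=0$ for perfect synchrony.

**Theorem 1 (onset).** *There is an absolute constant $C$ such that, for all $0<\rho<1$ and all integers $n,t\ge1$,*
$$\mathbb E[1-f\mid N\ge n]\le C(\rho^{3/2}n)^{2/15},\qquad \mathbb E[f^2\mid N\ge n]\le C(\rho^{3/2}n)^{-5/6},$$
$$\mathbb E[1-f\mid \ell\ge t]\le C(\rho t)^{1/6},\qquad \mathbb E[f^2\mid \ell\ge t]\le C(\rho t)^{-1/7}.$$

Synchrony is thus absent when $\rho t\to0$ and complete when $\rho t\to\infty$, and likewise with $\rho^{3/2}n$ in place of $\rho t$.

**Theorem 2 (fluctuations).** *Fix $\rho$, condition on $N\ge n$, and let $n\to\infty$.*

*(a) The ratio $(N_A-N_B)/\sqrt N$ converges in law to a centered Gaussian of variance $(1-\rho)/\rho$, and is asymptotically independent of $N/n$.*

*(b) The mean square fractional deviation satisfies*
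$$\mathbb E[f^2\mid N\ge n]\sim\frac{1-\rho}{\rho}\,\mathbb E[N^{-1}\mid N\ge n].$$

*(c) The sheets synchronize site by site:*
$$\mathbb E\Big[\frac1N\sum_{t,x}|u_t(x,A)-u_t(x,B)|\ \Big|\ N\ge n\Big]\le C_\rho\, n^{-1/14}.$$

Part (b) gives the asymptotic form of the root-mean-square deviation measured in [1], namely $f_{\rm rms}\simeq\sqrt{(1-\rho)/(\rho N)}$. For the value $\rho=0.05$ used there, this is $\sqrt{19/N}$.

## III. Martingale Analysis

In this section $c,C$ denote positive absolute constants, which may change from line to line.

### Exact relations

Consider a site that receives $a$ grains and topples $u$ times, $k$ of these being cross topplings. Let $j$ count the grains that arrive when the height is even. Then $j=a/2$ for even $a$, and $j=(a\pm1)/2$ with equal probability for odd $a$.

Let $Y_i=1$ if the height is 1 or 2 after $i-1$ such grains, and $Y_i=0$ otherwise. This is a stationary Markov chain, independent of $j$. A 1 is always followed by a 0, and a 0 is followed by a 1 with probability $\rho$. Its mean is $\kappa$ and its second eigenvalue is $-\rho$. The rules give
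$$u=\sum_{i=1}^{j}(1-Y_i),\qquad k=\sum_{i=2}^{j+1}Y_i,\qquad u+k=j+Y_{j+1}-Y_1. \tag{1}$$
Hence $\lfloor j/2\rfloor\le u\le a$, $\mathbb Eu=(1-\kappa)a/2$ and $\mathbb Ek=\kappa a/2$. The two kinds of noise are
$$\xi=u+k-a/2,\qquad \zeta=k-\rho u .$$
Both are centered, both vanish when $a=0$, and $|\xi|\le3/2$. Also $\zeta$ is a sum of centered coin tosses, one per toppling. Consequently
$$\mathbb E\xi^2=\tfrac14\mathbf 1_{a\text{ odd}}+2\kappa(1-\kappa)\,\mathbb E[1-(-\rho)^j],\qquad \mathbb E\zeta^2=\rho(1-\rho)\,\mathbb Eu. \tag{2}$$

We relax the avalanche layer by layer. Given the inputs $a_t(x,s)$ of a layer, its sites act independently. Writing $\bar s$ for the other sheet, the next inputs are
$$a_{t+1}(x,s)=o_t(x,s)+o_t(x-1,s),\qquad o_t(x,s)=u_t(x,s)+k_t(x,\bar s).$$
Put $U_t(x)=a_t(x,A)+a_t(x,B)$, $M_t=\sum_xU_t(x)$ and $S=\sum_{t\ge0}M_t$. We call $M_t$ the *mass*.

Let $G_t$ be the Binomial$(t,\frac12)$ mass function, and let $\|\cdot\|$ be the $\ell^2$ norm. Both $\max G_t$ and $\|G_t\|^2$ are of order $t^{-1/2}$. If $\xi_t(x)$ is the sum of $\xi$ over the two sheets, then
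$$U_{t+1}=G_1*(U_t+2\xi_t). \tag{3}$$
In particular $M_t$ is a martingale. Equations of this kind, and the role of sites with odd input, appear in [8,9] for a single stochastic sandpile. Since a toppling moves two or four grains,
$$M_{t+1}\le4M_t,\qquad 2N\le S-1\le4N. \tag{4}$$

Finally, define $\Xi=\sum_B\xi$ and $Z=\sum_A\zeta-\sum_B\zeta$, with sums over the sites of the indicated sheet. Let $K_A,K_B$ count the cross topplings. Sheet B receives $2(N_B+K_A)$ grains, so $\Xi=K_B-K_A$. Every finite avalanche therefore obeys the balance identity
$$\rho\,(N_A-N_B)=-Z-\Xi. \tag{5}$$

### Comparison with a single grain

Write $\mathbb P_\psi$ for the law of an avalanche started from a finite input $\psi$ on one layer, and $m$ for the mass of $\psi$. Without a subscript, $\psi$ is a single grain. We use the stopping times
$$\tau_y=\min\{t:M_t\ge y\},\qquad \sigma_n=\min\{t:M_0+\dots+M_t>n\}.$$

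Adding the grains of $\psi$ one at a time shows that the inputs under $\mathbb P_\psi$ are the sum of the inputs of $m$ avalanches. These are dependent, but each has the single-grain law, up to translation and exchange of sheets. We call this *additivity*.

**Lemma 1.** *Let $\gamma\ge0$ be subadditive, with $\gamma(0)=0$ and $\mathbb E\xi^2\le C\gamma(a)$. Put $X_t=\sum_{x,s}\gamma(a_t(x,s))$, $w_t=\mathbb EX_t$ and $v_T=\sum_{t<T}w_t$. Then $w_t$ is nonincreasing, and for $T\ge1$,*
$$\mathbb E\sum_{t<\sigma_n}X_t\le v_T\Big(1+\frac{\mathbb E[S\wedge n]}{T}\Big), \tag{6}$$
$$\mathbb P_\psi\Big(\min_{t\le T}M_t\le m/2\Big)\le Cv_T/m. \tag{7}$$

*Proof.* Additivity gives $\mathbb E_\psi X_t\le mw_t$. By the Markov property, $w_{t+1}\le w_t\,\mathbb EM_1=w_t$. For $t\ge T$ it also gives
$$\mathbb E[X_t;\,t<\sigma_n]\le w_T\,\mathbb E[M_{t-T};\,t-T<\sigma_n].$$
Summing, and using $w_T\le v_T/T$, proves (6). Under $\mathbb P_\psi$ the variance of $M_T$ is at most $Cmv_T$, so (7) is Kolmogorov's inequality. ∎

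**Lemma 2.** *Avalanches are almost surely finite. For $m\le y$,*
$$m/(4y)\le\mathbb P_\psi(\tau_y<\infty)\le m/y, \tag{8}$$
*and for $n,t\ge1$,*
$$\mathbb P(\ell\ge t)\le Ct^{-1/2},\qquad \mathbb E[S\wedge n]\le Cn^{2/3},\qquad \mathbb P(\ell\ge t,\ S\le n)\le Cn/t^2. \tag{9}$$

*Proof.* Let $\nabla$ be the forward difference. We have $\|G_1*U\|^2=\|U\|^2-\frac14\|\nabla U\|^2$. By (3), the noise cancels from the conditional mean increment of $M_t^2-2\|U_t\|^2$, which equals $\frac12\|\nabla U_t\|^2$. This is at least 1 whenever $M_t>0$.

Start from $m<2y$ and stop when the mass vanishes or reaches $2y$. By (4) the stopped mass is at most $8y$, so its second moment is at most $8ym$. The expected stopping time is therefore at most $Cym$. Optional stopping now gives (8), and letting $y\to\infty$ gives finiteness.

Next count the layers with $0<M_t<y$, up to any finite horizon. Let $g$ be the supremum of the expected count over inputs of mass below $y$. Restarting after $\tau_{2y}$, the expected count from mass $m<y$ is at most $Cym+gm/(2y)$. Hence $g\le Cy^2$, and for a single grain the expected count is at most $Cy$.

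It follows that $\mathbb P(\ell\ge t)\le1/y+Cy/t$ and $\mathbb E[S\wedge n]\le n/y+Cy^2$. Take $y=t^{1/2}$ and $y=n^{1/3}$ respectively. Lastly, if $\ell\ge t$ and $S\le n$, then at least $t/2$ layers have $0<M_r<2n/t$. Markov's inequality gives the third bound. ∎

### The amount of noise

For the rest of this section take $\gamma(a)=\mathbf 1_{a\text{ odd}}+\rho a$. By (2), both $\mathbb E\xi^2$ and $\mathbb E\zeta^2$ are at most $C\gamma(a)$. The next estimate compares the model with a voter model, for which the corresponding two-point equation is standard.

**Lemma 3.** $v_T\le C(\sqrt T+\sqrt\rho\,T)$.

*Proof.* Let
$$I_t(r)=\mathbb E\sum_{x,s}|o_t(x+r,s)-o_t(x,s)|,$$
so that $I_t(0)=0$ and $I_0(r)\le1$. Given layer $t$, the variable $j$ at $(t+1,x,s)$ lies between $o_t(x-1,s)$ and $o_t(x,s)$, and its mean is their midpoint. Replacing it by a fair choice between these endpoints can only increase the expectation of a convex function. The variables $j$ at different sites are conditionally independent.

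By (1), $\mathbb E\sum_{x,s}|o-j|\le\kappa$ in each layer. Therefore, for $r\ge1$,
$$I_{t+1}(r)\le\tfrac14\big(I_t(r-1)+2I_t(r)+I_t(r+1)\big)+2\kappa .$$
A lazy simple random walk started at 1 avoids 0 for $t$ steps with probability at most $C(t+1)^{-1/2}$. Iteration thus gives $I_t(1)\le C\big((t+1)^{-1/2}+\rho\sqrt t\big)$.

An input in layer $t+1$ can be odd only where neighboring values of $o_t$ differ, so $w_{t+1}\le I_t(1)+\rho$. Hence $w_t\le Ct^{-1/2}$ for $1\le t\le\lceil1/\rho\rceil$. By monotonicity, $w_t\le C\sqrt\rho$ afterwards. ∎

### Proof of Theorem 1

We first bound the conditioning events from below. Suppose that $y\ge1$ is at least a large multiple of $v_T$. By (8) and (7), with probability at least $1/(8y)$ the mass reaches $y$ and then stays above $y/2$ for $T$ more layers.

For a large constant $K$, apply this with $T=t$ and $y=K(\sqrt t+\sqrt\rho\,t)$. Apply it again with $y=K(n^{1/3}+\rho^{1/4}n^{1/2})$ and $T=\lceil10n/y\rceil$. Lemma 3 justifies both choices, and with (4) we obtain
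$$\mathbb P(\ell\ge t)\ge\frac{c}{\sqrt t+\sqrt\rho\,t},\qquad \mathbb P(N\ge n)\ge\frac{c\,n^{-1/3}}{(1+\rho^{3/2}n)^{1/6}}. \tag{10}$$

The mean input to Sheet B in layer $r$ is $(1-\lambda^r)/2\le\rho r$, as in the two-point calculation of [1]. Since $1-f=2N_B/N$,
$$\mathbb E[1-f;\,N\ge n]\le2\,\mathbb P(\ell\ge T)+2\rho T^2/n .$$
Taking $T=\lceil(n/\rho)^{2/5}\rceil$ gives, for every real $n>0$,
$$\mathbb E[1-f;\,N\ge n]\le C(\rho/n)^{1/5}. \tag{11}$$
(For $n<\rho$ this bound is trivial.)

Now suppose $\rho^{3/2}n\ge1$. On $\{S\le n\}$, the sums $Z$ and $\Xi$ equal the corresponding martingales stopped at $\sigma_n$. Combine (5), (6), (9) and Lemma 3, with $T=\lceil n^{2/3}\rceil$:
$$\mathbb E[(N_A-N_B)^2;\,S\le n]\le C\rho^{-2}\big(n^{1/3}+\sqrt\rho\,n^{2/3}\big)\le C\rho^{-3/2}n^{2/3}.$$
Summing over the ranges $2^in\le N<2^{i+1}n$, and using (4), gives
$$\mathbb E[f^2;\,N\ge n]\le C\rho^{-3/2}n^{-4/3}. \tag{12}$$
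Dividing (11) and (12) by (10) proves the two inequalities for size. Each is trivial on the other side of $\rho^{3/2}n=1$.

For length, (4) and (9) give $\mathbb P(\ell\ge t,\ N<n)\le Cn/t^2$ for all $n>0$. If $\rho t\le1$, add this to (11) with $n=(\rho t)^{1/6}t^{3/2}$. The sum is at most $C(\rho t)^{1/6}t^{-1/2}$. If $\rho t\ge1$, add it to (12) with $n=(\rho t)^{6/7}\rho^{-3/2}$. The sum is at most $C\sqrt\rho\,(\rho t)^{-8/7}$. Division by (10) completes the proof. ∎

## IV. Fluctuation Analysis

From now on $\rho$ is fixed, and constants may depend on it. We take $\gamma(a)=\mathbf 1_{a>0}$, so that $X_t$ counts the sites of layer $t$ that receive sand. By (2), $c\gamma(a)\le\mathbb E\xi^2\le C\gamma(a)$. We will use Burkholder's inequality [10] in the form $\mathbb E(\sum\delta_i)^4\le C\,\mathbb E(\sum\delta_i^2)^2$ for martingale differences $\delta_i$.

### The size of a large avalanche

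We need the order of $\mathbb P(N\ge n)$. The exponent below was obtained by scaling arguments for a single stochastic directed sandpile in [8,9]. We prove it for the two-sheet model because the later estimates depend on it.

**Lemma 4.** $v_T\le CT^{3/4}$ *and* $\mathbb E[S\wedge n]\le Cn^{4/7}$.

*Proof.* By (3), $U_T=G_T+2\sum_{r<T}G_{T-r}*\xi_r$. Put
$$Q(x)=\sum_{r<T}\sum_{x'}G_{T-r}(x-x')^2\,\mathbf 1_{U_r(x')>0},\qquad \bar Q=\sum_x\mathbb EQ(x).$$
Then $Q(x)\le C\sqrt T$ always, $\bar Q\ge cv_T/\sqrt T$, and $\mathbb E\sum_xU_T^2\ge c\bar Q$. Burkholder's inequality gives $\mathbb E\sum_xU_T^4\le C(1+\sqrt T\,\bar Q)$.

Since $\mathbb E\sum_xU_T=1$, Hölder's inequality yields
$$\Big(\mathbb E\sum_xU_T^2\Big)^3\le\mathbb E\sum_xU_T^4 .$$
Thus $\bar Q^3\le C(1+\sqrt T\,\bar Q)$. So $\bar Q\le CT^{1/4}$, which proves the first bound.

For the second, the mass stopped at $\tau_y$ has second moment at most $4y$. Hence $\mathbb E\sum_{t<\tau_y}X_t\le Cy$. For $T\le t<\tau_y$ write
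$$U_t=G_T*U_{t-T}+R_t,\qquad R_t=2\sum_{r=t-T}^{t-1}\mathbf 1_{r<\tau_y}\,G_{t-r}*\xi_r .$$
The first term is at most $Cy/\sqrt T$ everywhere. Orthogonality gives $\sum_{t\ge T}\mathbb E\|R_t\|^2\le Cy\sqrt T$.

Summing $U_t$ over its support gives $M_t\le CX_t\,y/\sqrt T+X_t^{1/2}\|R_t\|$. By Cauchy–Schwarz,
$$\mathbb E\sum_{t<\tau_y}M_t\le T+Cy^2/\sqrt T+CyT^{1/4}.$$
With $T=\lceil y^{4/3}\rceil$ we get $\mathbb E[S\wedge n]\le n/y+Cy^{4/3}$. Take $y=n^{3/7}$. ∎

For any input of mass $m$ and any $R\ge1$, it follows that
$$\mathbb P_\psi(S\ge R)\le Cm/R^{3/7},\qquad \mathbb P_\psi(S\le R)\le C(R^{3/7}/m)^{7/4}. \tag{13}$$
The first bound is additivity and Markov's inequality. The second is (7) with $T=\lceil2R/m\rceil$, and is trivial if $R<m$.

Now let a single grain first grow to a large multiple of $n^{3/7}$, using (8), and apply (13). Together with (4) and (6), this gives
$$cn^{-3/7}\le\mathbb P(N\ge n)\le Cn^{-3/7},\qquad \mathbb E\sum_{t<\sigma_n}X_t\le Cn^{3/7}. \tag{14}$$

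The next lemma will let us condition on a sharp threshold.

**Lemma 5.** $\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}n^{3/7}\,\mathbb P\big(n\le S\le(1+\delta)n\big)=0$.

*Proof.* Let
$$\Pi(\delta)=\limsup_{R\to\infty}\sup_\psi\mathbb P_\psi\big(R\le S\le(1+\delta)R\big).$$
Restarting at $\sigma_{n/2}$ bounds the limit superior in the lemma by $C\Pi(2\delta)$. So it suffices to show $\Pi(0+)=0$.

Fix $\alpha>0$. By (13), choose $\epsilon<K$ so that $\mathbb P_\psi(R\le S\le2R)\le\alpha$ whenever $m\le\epsilon R^{3/7}$ or $m\ge KR^{3/7}$. Define $\eta$ by $K\eta^{3/7}=\epsilon/2$, and let $\delta\le\eta/2$.

For intermediate $m$, stop at the first layer $t$ where $M_t=0$, or $M_t\ge KR^{3/7}$, or $R':=R-\sum_{r<t}M_r\le\eta R$. For large $R$ we have $R'\ge\eta R/2$. The event $R\le S\le(1+\delta)R$ then requires the rest of $S$ to lie in $[R',(1+2\delta/\eta)R']$.

The stopped mass has mean $m$ and is at most $4KR^{3/7}$. So it is at least $m/2$ with probability at least $p=\epsilon/(8K)$. In that case it is at least $K(R')^{3/7}$, and the required event has conditional probability at most $\alpha$. Hence
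$$\Pi(\delta)\le p\alpha+(1-p)\max\{\alpha,\Pi(2\delta/\eta)\}.$$
Letting $\delta\to0$ gives $\Pi(0+)\le\alpha$. ∎

### Moving sand between the sheets

The main step is to show that the size of an avalanche hardly depends on which sheet carries the sand. Fix a Lipschitz function $\varphi$ with compact support in $(0,\infty)$, on which constants may now depend. Put
$$\Phi_r(\psi)=\mathbb E_\psi\,\varphi\big((r+S)/n\big).$$
By additivity and Lemma 4, adding one grain to $\psi$ changes $\Phi_r$ by at most $L=Cn^{-3/7}$. Let $\psi+d_x$ be obtained by moving two grains from $(x,B)$ to $(x,A)$. We move two so that the parities of the inputs are preserved.

**Lemma 6.** *If $\psi(x,A),\psi(x,B)\ge h\ge2$, then $|\Phi_r(\psi+d_x)-\Phi_r(\psi)|\le CL/h$.*

*Proof.* We begin with two facts about the word $Y_1\dots Y_{j+1}$ in (1). The first is a Bernoulli-part decomposition, a standard device in local limit theory [11].

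*Smoothing.* Call the even indices $i\le j/2$ free, and condition on all other letters. A free letter next to a 1 must be 0. The $\nu$ free letters lying between two zeros are independent Bernoulli variables with parameter $q=\rho/(\rho+(1-\rho)^2)$. Changing one of them from 0 to 1 sends $(u,k)$ to $(u-1,k+1)$.

Thus $u+k$ is fixed and $k=k^0+\mathcal B$, with $\mathcal B$ Binomial$(\nu,q)$. By the exponential law of large numbers for finite Markov chains, $\nu\ge cj$ and $k^0\ge cj$ outside an event of probability $Ce^{-cj}$.

*Lengthening.* We couple the words for $j$ and $j+1$. Let them agree up to the first zero of index greater than $j/2$. After a zero, the chain consists of independent blocks "0" and "10", with probabilities $1-\rho$ and $\rho$. Deal blocks alternately to the two chains, starting with the one for $j+1$, until a block "0" appears. From then on give them the same blocks.

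The chain for $j+1$ is then one letter ahead. It has $\Delta\in\{0,1\}$ extra ones, where
$$\mathbb P(\Delta=1)=\frac{\rho(1-\rho)}{1-\rho^2}=\kappa .$$
Except with probability $Ce^{-cj}$, the dealing ends before the words do. In that case the change in $(u,k)$ is $(1-\Delta,\Delta)$. This construction does not involve the free letters.

*One layer.* Let $h$ be large. Couple the first layers of $\psi$ and $\psi+d_x$ so that they agree away from $x$. At $x$, let the values of $j$ be $(j_A,j_B)$ and $(j_A+1,j_B-1)$, and apply the lengthening coupling on each sheet.

Let $\mathbf o=(o(x,A),o(x,B))$ and $\mathbf e=(1,-1)$. Up to an error of expected size $C/h$, the change in $\mathbf o$ is $(1-\Delta_A-\Delta_B)\mathbf e$. Its coefficient lies in $\{-1,0,1\}$ and is nonzero with probability
$$\lambda_0=1-2\kappa(1-\kappa)<1 .$$

Condition on everything in this layer except the free letters at $(x,A)$, so that $\mathbf o=\mathbf o^0-\mathcal B\mathbf e$. Let $g(d)$ be the value of $\Phi_{r+m}$ at the next layer when the output at $x$ is $\mathbf o^0+d\mathbf e$. Put $F(d)=\mathbb Eg(d-\mathcal B)$. We must bound $\nabla F$ at $d=-1,0$.

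Except with probability $Ce^{-ch}$, we have $\nu\ge cj_A$, $k_A^0\ge cj_A$ and $k_B\ge cj_B$. The exceptional event contributes at most $CL/h$. Off that event, since $u\ge\lfloor j/2\rfloor$, both coordinates of $\mathbf o^0+d\mathbf e$ are at least $cU_0(x)$ for $-\nu-1\le d\le3$.

On this range $|\nabla g|\le4L$. Let $J'$ bound $|\nabla_2g|$ there, where $\nabla_2g(d)=g(d+2)-g(d)$. Since $\nabla_2=\nabla(2+\nabla)$,
$$4\nabla=2\nabla_2-\nabla\nabla_2+\nabla^3 .$$
The first difference of the binomial mass function has $\ell^1$ norm at most $C\nu^{-1/2}$, by unimodality. The second has norm at most $C/\nu$, by splitting the binomial into two. Therefore
$$|\nabla F|\le\big(\tfrac12+Ch^{-1/2}\big)J'+CL/h .$$

*Iteration.* Let $J(V,x,h)$ be the supremum of $|\Phi_r(\psi+d_x)-\Phi_r(\psi)|$ over all $r$ and all $\psi$ such that $\psi+d_x\ge0$, $U_0\ge V$ pointwise, and both inputs at $x$ are at least $h$. Always $J\le4L$.

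Increasing $d$ by 2 adds $d_x+d_{x+1}$ to the next layer. Whatever the value of $d$, (3) gives $U_1\ge G_1*V-6$. So for some $\lambda_1\in(\lambda_0,1)$,
$$J(V,x,h)\le\frac{CL}{\max(h,1)}+\frac{\lambda_1}{2}\sum_{x'\in\{x,x+1\}}J\big(G_1*V-6,\;x',\;cV(x)\big). \tag{15}$$
For bounded $h$ this holds trivially, after enlarging $C$.

Iterate (15) from $V=h\mathbf 1_x$. After $i$ steps the profile is $V_i(x')=hG_i(x'-x)-6i$, and
$$\max(cV_i(x'),1)\ge\frac{c'h\,G_i(x'-x)}{i+1}.$$
Since $G_i$ is supported on $i+1$ sites,
$$J\le\frac{CL}h+CL\sum_{i\ge0}\lambda_1^{i+1}\sum_{x'}\frac{G_i(x'-x)}{\max(cV_i(x'),1)}\le\frac{CL}h\Big(1+\sum_{i\ge0}\lambda_1^{i+1}(i+1)^2\Big).$$
The series converges. ∎

Now reveal the sites one at a time, layer by layer. At a given site, let $\Gamma(u,k)$ be the conditional expectation of $\varphi(S/n)$ given the earlier sites and the outcome $(u,k)$. It is an average of values of $\Phi_r$ at the next layer, and in this form it is defined for all $u,k\ge0$.

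A unit change in $u$ or $k$ changes $\Gamma$ by at most $2L$. By Lemma 6 and the symmetry of the sheets,
$$|\Gamma(u+2,k-2)-\Gamma(u,k)|\le CL/\min(u,k)\qquad(u,k\ge2).$$

**Lemma 7.** *Given the earlier sites, $|\mathbb E[\zeta\,\Gamma(u,k)]|\le CL$, whatever the input $a$.*

*Proof.* Condition on $j$. Then $\zeta$ is still centered, so we may assume $j$ is large. With $b=u+k$ we have $\zeta=(1+\rho)(k-\kappa b)$. Let $k'\in\{\lfloor\kappa j\rfloor,\lfloor\kappa j\rfloor+1\}$ have the parity of $k$.

If $k\ge\kappa j/2$, moving in steps of two gives
$$|\Gamma(u,k)-\Gamma(b-k',k')|\le CL\,|k-k'|/j .$$
Otherwise the difference is at most $CLj$, and this case has exponentially small probability. Since $\mathbb E|\zeta||k-k'|\le Cj$, replacing $\Gamma(u,k)$ by $\Gamma(b-k',k')$ costs at most $CL$.

The latter is a function of $Y_1$, $Y_{j+1}$ and $(-1)^k$, whose values differ by at most $CL$. It thus suffices to bound $\mathbb E[\zeta\mathbf 1_E]$ and $\mathbb E[\zeta(-1)^k\mathbf 1_E]$ by constants, for events $E$ determined by $Y_1,Y_{j+1}$.

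The first is bounded because $|\mathbb E[(Y_i-\kappa)\mathbf 1_E]|\le C(\rho^{i-1}+\rho^{j+1-i})$. For the second, condition on the letters that are not free. When $\nu\ge2$ the conditional expectation is at most $Cj|1-2q|^{\nu-1}$ in modulus, so its mean is exponentially small. ∎

### Proof of Theorem 2

Fix $\theta\in\mathbb R$, and let $\varphi$ vanish beyond $\Lambda$. Put $\varepsilon=\theta/\sqrt n$ on Sheet A and $\varepsilon=-\theta/\sqrt n$ on Sheet B. Attach to each site the factor
$$\mathcal E=e^{\mathrm i\varepsilon\zeta}\chi(\varepsilon)^{-u},\qquad \chi(\varepsilon)=(1-\rho)e^{-\mathrm i\varepsilon\rho}+\rho e^{\mathrm i\varepsilon(1-\rho)} .$$
Since $u$ is a bounded stopping time for the site's coin tosses, $\mathcal E$ has conditional mean 1. Also $\log\chi(\varepsilon)=-\rho(1-\rho)\varepsilon^2/2+O(|\varepsilon|^3)$.

Let $W$ be the product of these factors over the layers $t<\sigma_{\Lambda n}$. Those layers contain at most $\Lambda n$ topplings, so all partial products are bounded by a constant. Telescoping the product gives
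$$\big|\mathbb E[\varphi(S/n)(W-1)]\big|\le C\,\mathbb E\sum_{\text{sites},\ t<\sigma_{\Lambda n}}\big|\mathbb E[(\mathcal E-1)\Gamma\mid\text{earlier sites}]\big| .$$

The remainder $\mathcal E-1-\mathrm i\varepsilon\zeta$ is centered and at most $C\varepsilon^2(\zeta^2+u)$ in modulus. The value of $\Gamma$ lies within $CL(|\zeta|+1)$ of a constant determined by the earlier sites. Moreover $\mathbb E\zeta^4\le Ca^2$. By Lemma 7, each summand is therefore at most
$$CL\big(n^{-1/2}\mathbf 1_{a>0}+n^{-1}a^{3/2}\big).$$

By (3), $\max_xU_t$ grows by at most 6 per layer. An input $a$ thus forces $M_0+\dots+M_t\ge ca^2$, so $a\le C\sqrt n$ throughout the sum. By (14) and Lemma 4, the total is at most
$$CL\big(n^{-1/2+3/7}+n^{-1+1/4+4/7}\big)=o(n^{-3/7}).$$
When $\varphi(S/n)\ne0$, the product $W$ covers the whole avalanche. We conclude that
$$\mathbb E\Big[\varphi(S/n)\exp\Big(\frac{\mathrm i\theta Z}{\sqrt n}+\frac{\theta^2\rho(1-\rho)N}{2n}\Big)\Big]=\mathbb E\,\varphi(S/n)+o(n^{-3/7}). \tag{16}$$

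*Part (a).* Counting grains gives $N=\beta(S-1-2\sum\zeta)$, where $\beta=1/(2+2\rho)$ and the sum runs over both sheets. Stopping at $\sigma_{\Lambda n}$, Lemma 4 and (14) give
$$\mathbb E\big[Z^2+({\textstyle\sum}\zeta)^2;\,S\le\Lambda n\big]\le Cn^{4/7},\qquad \mathbb E[\Xi^2;\,S\le\Lambda n]\le Cn^{3/7}.$$

Let $\mu_n$ be $n^{3/7}$ times the law of $(S/n,Z/\sqrt n)$. These estimates and (13) show that $\mu_n$ is bounded and tight on $[\delta,\infty)\times\mathbb R$ for each $\delta>0$. They also show that, on $\{S\le\Lambda n\}$, both $(N-\beta S)/n$ and $\Xi/\sqrt n$ tend to zero outside events of probability $o(n^{-3/7})$.

Let $\mu(dy,dz)$ be any subsequential limit. By (16), for all $\varphi$ and $\theta$,
$$\int\varphi(y)\,e^{\mathrm i\theta z+\theta^2\rho(1-\rho)\beta y/2}\,d\mu=\int\varphi(y)\,d\mu .$$
So, given $y$, the coordinate $z$ is a centered Gaussian of variance $\rho(1-\rho)\beta y$.

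By Lemma 5 the law of $y$ has no atoms. Conditioning on $N\ge n$ therefore becomes conditioning on $\beta y\ge1$, which has positive mass by (14). By (5), $(N_A-N_B)/\sqrt N$ becomes $-z/(\rho\sqrt{\beta y})$. This is Gaussian with variance $(1-\rho)/\rho$ and independent of $y$, along every subsequence.

*Part (b).* The sum $\Xi$ has one bounded increment per site receiving sand, and $Z$ has one per toppling. By (5) and Burkholder's inequality,
$$\mathbb E[(N_A-N_B)^4;\,S\le n]\le C\,\mathbb E[(S\wedge n)^2]\le Cn^{11/7}.$$
Summing over dyadic ranges and dividing by (14) shows that $(N_A-N_B)^2/N$ has a bounded second moment given $N\ge n$. It is thus uniformly integrable.

Now write $nf^2=(n/N)\cdot(N_A-N_B)^2/N$ and apply (a). The conditional mean of $n/N$ stays bounded away from zero by tightness, and (b) follows.

*Part (c).* Let $D_t(x)=a_t(x,A)-a_t(x,B)$. By (1) and (2), $u-k$ has mean $\lambda a/2$, and $u,k$ have variance at most $Ca$. Given the inputs of layer $t$, it follows that
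$$\mathbb E\|D_{t+1}\|^2\le\lambda^2\|D_t\|^2+CM_t,$$
$$\mathbb E\|u_t(\cdot,A)-u_t(\cdot,B)\|^2\le\|D_t\|^2+CM_t .$$
Sum over $t<\sigma_n$ and use $\lambda<1$. The expected total of the squared differences of $u$ is then at most $C\,\mathbb E[S\wedge n]\le Cn^{4/7}$. Cauchy–Schwarz and the second bound in (14) give
$$\mathbb E\Big[\sum_{t,x}|u_t(x,A)-u_t(x,B)|;\ S\le n\Big]\le C\big(n^{3/7}n^{4/7}\big)^{1/2}=Cn^{1/2}.$$
Divide by $N$, sum over dyadic ranges, and divide by $\mathbb P(N\ge n)$. The result is at most $Cn^{-1/2+3/7}=Cn^{-1/14}$. ∎

## V. Conclusions

We have proved that individual large avalanches in the two-sheet model are synchronized, both in their totals and site by site, and we have found the limiting law of the remaining imbalance. Theorem 1 answers the first question raised in [1]: the onset length is of order $1/\rho$, and the onset size is of order $\rho^{-3/2}$. It also gives a precise sense to the transition suggested in their second question. As $\rho\to0$, for avalanches of size at least $\rho^{-\alpha}$, the deviation $f$ tends to 1 if $\alpha<3/2$ and to 0 if $\alpha>3/2$.

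One statement in [1] needs revision. The renormalization scheme there places the coupled model in the Dhar–Ramaswamy class, whose size tail is $n^{-1/3}$. By (14), the tail at any fixed $0<\rho<1$ is of order $n^{-3/7}$, as predicted for stochastic directed sandpiles [8,9].

The powers in Theorem 1 are not claimed to be optimal, and Theorem 2 is not uniform in $\rho$. Our proofs also concern the original toppling rule, not the generalized rules mentioned in [1]. Two questions remain: (i) does $f$ have a limiting law when $\rho\to0$ with $\rho t$ fixed; and (ii) how large must an avalanche be, for small $\rho$, before the Gaussian law becomes accurate?
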